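\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\om{\omega}
\newcommand\dbar{\overline{\partial}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\CC{\mathcal C}
\newcommand\cinf{\mathcal C^\infty}
\newcommand\HH{\mathcal H}
\newcommand\BB{\mathcal B}
\newcommand\DD{\mathcal D}
\newcommand\TT{\mathcal T}
\newcommand\Id{\mathrm{Id}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\bi{{\bar\imath}}
\newcommand\bj{{\bar\jmath}}
\newcommand\bl{{\bar l}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ric}{Ric}
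\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Spectrum of the Berezin transform via the inequalities of
H\"ormander and Bessel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ioos and Polterovich on the
eigenvalues of the Berezin transform of a holomorphic vector bundle,
including its refinement for K\"ahler-Einstein metrics. The eigenvalues are
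bounded from below by H\"ormander's inequality and from above by Bessel's
inequality, and the only asymptotic input is the behavior of the Bergman
kernel on the diagonal. At first order, the bounds hold for all eigenvalues at
once. The same inequalities yield the convergence rates of Donaldson's
iterations towards balanced metrics.
\end{abstract}

\section{Introduction}

When a classical observable is quantized and then measured in coherent states,
it comes back blurred. In \emph{Berezin-Toeplitz quantization}
\cite{Ber74,BMS94}, this blurring is described by the \emph{Berezin
transform}, whose eigenvalues tell how much of each classical mode survives.
Ioos and Polterovich \cite{IP} computed their semi-classical behavior for
observables with values in the endomorphisms of a vector bundle, which model
\emph{quantum-classical hybrids}. In this paper, we deduce their theorem from
two classical inequalities and the min-max principle.

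Let $(X,\om)$ be a compact connected K\"ahler manifold of complex dimension
$n$, with Riemannian metric $g^{TX}$ and \emph{Liouville measure}
$d\nu=\om^n/n!$. Let $(L,h^L)$ be a holomorphic Hermitian line bundle whose
Chern curvature satisfies
\begin{equation}\label{preq}
\om=\frac{\sqrt{-1}}{2\pi}R^L\,.
\end{equation}
Fix a holomorphic Hermitian vector bundle $(E,h^E)$ and a smooth volume form
$d\nu_X$. For $p\in\N$, the space of \emph{quantum states} $\HH_p$ is the
space of holomorphic sections of $E_p:=E\otimes L^p$, with the $L_2$-product
given by these data. Write $e(x):\HH_p\to E_{p,x}$ for the evaluation at
$x\in X$. The \emph{Rawnsley section} $\rho:=ee^*\in\cinf(X,\End(E))$ is the
restriction of the Bergman kernel to the diagonal, and is positive definite
for large $p$. For $F,\,G\in\cinf(X,\End(E))$, set
\begin{equation}\label{TW}
T(F):=\int_X e^*Fe\,d\nu_X\in\End(\HH_p)\,,\qquad
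\la F,G\ra_W:=\int_X\Tr[F\rho\,G^*]\,d\nu_X\,.
\end{equation}
The map $T$ is the Berezin-Toeplitz quantization. Its adjoint $T^*$, taken
with respect to $\la\cdot,\cdot\ra_W$ and the Hilbert-Schmidt product, is the
\emph{Berezin symbol}, and $\BB_{E_p}:=T^*T$ is the \emph{Berezin transform}.
It is a non-negative self-adjoint operator of finite rank. We compare it with
the \emph{Kodaira Laplacian} $\Box:=2\,\dbar^*\dbar$ on $\cinf(X,\End(E))$,
defined by $h^E$ and $g^{TX}$. Their respective eigenvalues, repeated
according to multiplicity, are denoted by
\[
\gamma^E_{0,p}\geq\gamma^E_{1,p}\geq\cdots\geq0
\qquad\text{and}\qquad
0=\lambda_0^E\leq\lambda_1^E\leq\cdots\,.
\]
For the trivial Hermitian line bundle $E=\C$ we omit the superscript, and
$\Box$ is the Laplace-Beltrami operator $\Delta$. Section \ref{specsec}
contains our proof of the following result.

\begin{theorem}[{\cite[Th.\,1.1]{IP}}]\label{main}
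Fix $k\in\N$. Then as $p\to+\infty$,
\begin{equation}\label{first}
\gamma_{k,p}^E=1-\frac{\lambda_k^E}{4\pi p}+O(p^{-2})\,.
\end{equation}
If moreover $E=\C$, $\nu_X=\nu$ and $\Ric(\om)=c\,\om$ for some $c\in\R$, then
\begin{equation}\label{second}
\gamma_{k,p}=1-\frac{\lambda_k}{4\pi p}
+\frac{\lambda_k^2+2c\lambda_k}{32\pi^2p^2}+O(p^{-3})\,.
\end{equation}
\end{theorem}

We obtain \eqref{first} in a stronger form: there are constants $C$ and $p_0$
such that for all $p\geq p_0$ and \emph{all} $k\in\N$,
\begin{equation}\label{unif}
1-\Big(1+\frac Cp\Big)\frac{\lambda_k^E}{4\pi p}
\;\leq\;\gamma_{k,p}^E\;\leq\;
\left(1+\Big(1-\frac Cp\Big)\frac{\lambda_k^E}{4\pi p}\right)^{-1}.
\end{equation}

For $E=\C$, the estimate \eqref{first} is due to Ioos, Kaminker, Polterovich
and Shmoish \cite[Th.\,3.1]{IKPS}. The proofs in \cite{IKPS,IP} first produce
approximate eigensections from the expansion of Toeplitz kernels computed by
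Ma and Marinescu \cite{MM12}. The hard step is to exclude further eigenvalues
close to $1$. This is done by comparing $\BB_{E_p}$ with a heat operator in
all Sobolev norms, through the off-diagonal expansion of the Bergman kernel
\cite{DLM06}, and then running a bootstrap in the manner of Lebeau and Michel
\cite{LM10}, followed by a compactness argument.

Here the hard step is reduced to differentiating an orthogonality relation.
This bounds the derivative of the Berezin symbol of an \emph{arbitrary}
operator, with the asymptotically sharp constant, and gives the upper bound in
\eqref{unif}. H\"ormander's inequality gives the lower bound. For
\eqref{second}, we repeat both steps with one more derivative. We use no
off-diagonal estimate, Toeplitz expansion, heat kernel or regularity estimate
for the eigensections of $\BB_{E_p}$, and no result of \cite{IKPS,IP}.

The closest precedents for this argument are the works of Fine \cite{Fin12}
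and of Keller, Meyer and Seyyedali \cite{KMS16} on the Hessian of the
balancing energy, which build on \cite{Don01,PS04,Wan05}. They estimate its
eigenvalues variationally, controlling the symbol of a matrix by the vector
field that it induces on a projective space or a Grassmannian. Our Bessel
inequalities are a form of this idea, and \eqref{pyth} below corresponds to
one of their projective identities. Their eigenvalue asymptotics rely on
\cite{MM12}, and assume that the automorphism group is discrete or that $E$ is
simple. Using H\"ormander's inequality to bound the non-holomorphic part of
$Fs$, for $s$ holomorphic, is also classical, see for instance
\cite{Bern09,SY13}. Our observation is that these two estimates have matching
constants, at first and at second order, so that together they determine the
asymptotics of the spectrum.

In Section \ref{balsec}, we turn to \emph{Donaldson's iterations}. Let
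$\Prod(\HH_p)$ be the symmetric space of Hermitian inner products on
$H^0(X,E_p)$. For large $p$, any $q\in\Prod(\HH_p)$ induces through the
evaluation maps a quotient metric $\FS(q)$ on $E_p$, called its
\emph{Fubini-Study metric}. Set
\begin{equation}\label{Donmap}
\TT_{E_p}(q):=\frac{\dim\HH_p}{\Vol(X,\nu)\rk(E)}
\int_X\FS(q)(\cdot,\cdot)\,d\nu\,.
\end{equation}
For $E=\C$, define $\TT_p(q)$ by the same formula, with $\nu$ replaced by the
Liouville measure of the K\"ahler form associated with $\FS(q)$ as in
\eqref{preq}. Fixed points of either map are called \emph{balanced products}.
Write $\Aut(X,L)$ for the group of automorphisms of $X$ which lift to $L$,
write $\scal$ for the Riemannian scalar curvature, and set
\[
Df:=\frac{\partial}{\partial t}\Big|_{t=0}
\scal\Big(\om+t\frac{\sqrt{-1}}{2\pi}\dbar\partial f\Big)\,.
\]

\begin{theorem}[{\cite[Th.\,1.2]{IP}}]\label{rate}
In each of the two cases below and for all large $p$, there is
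$\beta_p\in(0,1)$ with the following property. For any $q\in\Prod(\HH_p)$,
there are a balanced product $q_p$ and a constant $C_p>0$ with
\begin{equation}\label{expcv}
\dist(\TT^r(q),q_p)\leq C_p\,\beta_p^r\qquad\text{for all }r\in\N\,.
\end{equation}

1) If $E$ is Mumford stable and $\TT=\TT_{E_p}$, then
\[
\beta_p=1-\frac{\lambda_1^E}{4\pi p}+o(p^{-1})\,,
\]
where $\lambda_1^E>0$ is computed with the Hermite-Einstein metric of $E$, or
equivalently with any metric conformal to it.

2) If $E=\C$, $\scal(\om)$ is constant, $\Aut(X,L)$ is discrete and
$\TT=\TT_p$, then
\[
\beta_p=1-\frac{\mu_1}{8\pi p^2}+o(p^{-2})\,,
\]
where $\mu_1$ is the smallest positive eigenvalue of $D$.
\end{theorem}

As in \cite{IP}, the existence of balanced products, their behavior as
$p\to+\infty$ and the convergence of the iterations are taken from
\cite{Don01,Don05,San06,Wan05,Sey09}, and what we prove is the rate. Seyyedali
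\cite{Sey26a,Sey26b} has recently studied the iterations in the presence of
automorphisms, and extended Part 1 to polystable bundles.

Section \ref{physsec} interprets our upper bound as an uncertainty principle,
and shows that it is attained on the sphere.

\section{Berezin-Toeplitz quantization}\label{BTsec}

This Section describes $T$ and $T^*$ as orthogonal projections, and states the
two classical theorems on which the proof rests. We set
\[
\hbar:=\frac1{2\pi p}\,.
\]
Unless otherwise stated, $p$ is large and $C$ denotes a constant independent
of $p$, which may change from line to line.

\subsection{Rawnsley section}\label{normsec}

Multiplying $h^E$ by $d\nu_X/d\nu$ and replacing $\nu_X$ by $\nu$ changes
neither the Hilbert space $\HH_p$, nor the objects in \eqref{TW}, nor the
metric of $\End(E)$. We thus assume $\nu_X=\nu$. We need the following part of
the diagonal expansion of the Bergman kernel, due to Catlin, Zelditch, Lu and
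Wang \cite{Cat99,Zel98,Lu00,Wan05}, see also \cite[\S\,4.1]{MM07}.

\begin{theorem}\label{diag}
We have $p^{-n}\rho=\Id_E+O(p^{-1})$ in every $\CC^m$-norm. For $E=\C$, we
have $p^{-n}\rho=1+\frac{\scal(\om)}{8\pi p}+O(p^{-2})$ in every $\CC^m$-norm.
\end{theorem}

Multiplying the measure by a constant $\kappa_p>0$ divides $e^*$ and $\rho$ by
$\kappa_p$, and leaves \eqref{TW} and $\Box$ unchanged. \emph{From now on, all
integrals and $L_2$-products, including that of $\HH_p$, are taken against
$\kappa_p\,d\nu$.} Choosing $\kappa_p=p^n$, we get
\begin{equation}\label{H1}
\rho=\Id_E+O(\hbar)\quad\text{in }\CC^2\text{-norm}\,.
\end{equation}
If $E=\C$ and $\scal(\om)$ is constant, we choose instead
$\kappa_p=p^n\big(1+\frac{\scal(\om)}{8\pi p}\big)$, and get
\begin{equation}\label{H2}
\rho=1+O(\hbar^2)\quad\text{in }\CC^4\text{-norm}\,.
\end{equation}
Theorem \ref{diag} will only be used through \eqref{H1} and \eqref{H2}.

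\subsection{Quantization and symbol as projections}

We view $e$ as a holomorphic section of the bundle $\Hom(\HH_p,E_p)$. We write
$|\cdot|$ for pointwise Hilbert-Schmidt norms, and $\|\cdot\|$ both for the
associated $L_2$-norms and for the Hilbert-Schmidt norm on $\End(\HH_p)$. The
definition of the product of $\HH_p$ says that $\int_Xe^*e=\Id$. Hence for
$A\in\End(\HH_p)$ and $F\in\cinf(X,\End(E))$,
\begin{equation}\label{isom}
\|eA\|=\|A\|\qquad\text{and}\qquad\|Fe\|=\|F\|_W\,.
\end{equation}
From $\Tr[T(F)A^*]=\int_X\Tr[F(eAe^*)^*]$, we read off
\begin{equation}\label{symbol}
T^*A=eAe^*\rho^{-1}\,.
\end{equation}
Thus the section $N:=eA-(T^*A)e$ satisfies $Ne^*=0$. In particular it is
pointwise orthogonal to $(T^*A)e$, and \eqref{isom} gives
\begin{equation}\label{pyth}
\|A\|^2-\|T^*A\|_W^2=\|N\|^2\,.
\end{equation}

To treat $T$, we use H\"ormander's inequality in the following standard form.
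It is \cite[Th.\,4.1]{Dem82} applied to $E_p\otimes K_X^*$, whose curvature is
at least $2\pi p-C$ in the sense of Nakano. See also \cite[Th.\,1.5.5]{MM07}.

\begin{theorem}\label{Horm}
Let $P:\cinf(X,E_p)\to\HH_p$ be the orthogonal projection. There are $C$ and
$p_0$, depending only on $n$, $\rk(E)$ and uniform bounds for $R^E$ and
$\Ric(\om)$, such that for all $p\geq p_0$ and $s\in\cinf(X,E_p)$,
\[
\|s-Ps\|^2\leq\hbar(1+C\hbar)\,\|\dbar s\|^2\,.
\]
\end{theorem}

If $u$ is a smooth section of $\Hom(\HH_p,E_p)$ and $s\in\HH_p$, then
$P(us)=\big(\int_Xe^*u\big)s$. Applying Theorem \ref{Horm} to $us$ and summing
over an orthonormal basis of $\HH_p$, we get
\begin{equation}\label{Hormu}
0\leq\|u\|^2-\Big\|\int_Xe^*u\,\Big\|^2\leq\hbar(1+C\hbar)\,\|\dbar u\|^2\,.
\end{equation}

Finally, we fix a notation for derivatives. Subscripts $i,j,l,m$ and their
conjugates denote components of covariant derivatives in a local unitary frame
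of $T^{(1,0)}X$, for the Chern and Levi-Civita connections. They are applied
from left to right, repeated indices are summed, and $e_j^*$ means $(e_j)^*$.
Thus $|\dbar F|^2=\sum_j|F_\bj|^2$. As $e$ is holomorphic, we have $e_\bj=0$,
$(e^*)_j=0$ and $(e^*)_\bj=e_j^*$. Commuting derivatives and using
\eqref{preq}, we get
\begin{equation}\label{comm1}
e_{j\bl}=-\big(\hbar^{-1}\delta_{jl}+R^E_{j\bl}\big)e\,.
\end{equation}
Differentiating $\rho=ee^*$ twice then gives
\begin{equation}\label{gram1}
e_je^*=\rho_j\,,\qquad
e_je_l^*=\big(\hbar^{-1}\delta_{jl}+R^E_{j\bl}\big)\rho+\rho_{j\bl}\,.
\end{equation}

\section{Eigenvalue estimates}\label{specsec}

In Section \ref{vbsec}, we estimate the norm lost under $T$ and under $T^*$,
and deduce \eqref{unif}. In Section \ref{KEsec}, we carry these two estimates
one order further and complete the proof of Theorem \ref{main}.

\subsection{First order estimates on vector bundles}\label{vbsec}

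The following pair of inequalities is the heart of the paper.

\begin{prop}\label{key1}
Assume \eqref{H1}. For all $F\in\cinf(X,\End(E))$ and $A\in\End(\HH_p)$,
\begin{align}
\|F\|_W^2-\|T(F)\|^2&\leq\hbar(1+C\hbar)\,\|\dbar F\|^2\,,\label{A1}\\
\|A\|^2-\|T^*A\|_W^2&\geq\hbar(1-C\hbar)\,\|\dbar\,T^*A\|^2\,.\label{B1}
\end{align}
\end{prop}
\begin{proof}
For \eqref{A1}, take $u=Fe$ in \eqref{Hormu}, and note that
$\dbar u=(\dbar F)e$ satisfies $|\dbar u|^2\leq(1+C\hbar)|\dbar F|^2$ by
\eqref{H1}.

For \eqref{B1}, set $F=T^*A$ and $N=eA-Fe$. As $eA$ and $e$ are holomorphic,
we have $N_\bj=-F_\bj\,e$. Differentiating the relation $Ne^*=0$ thus gives
\begin{equation}\label{magic}
F_\bj\,\rho=Ne_j^*\,.
\end{equation}
The squared operator norm of $(e_1,\dots,e_n):\HH_p\to E_{p,x}^{\oplus n}$ is
the operator norm of the block matrix $(e_je_l^*)_{j,l}$, which is at most
$\hbar^{-1}+C$ by \eqref{gram1} and \eqref{H1}. Hence at every point,
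\begin{equation}\label{point}
(1-C\hbar)\,|\dbar F|^2\leq\sum_j|Ne_j^*|^2\leq(\hbar^{-1}+C)\,|N|^2\,.
\end{equation}
Integrating and using \eqref{pyth}, we get \eqref{B1}.
\end{proof}

Let $V_k$ be the span of orthonormal eigensections of $\Box$ for
$\lambda_0^E,\dots,\lambda_k^E$, with $V_{-1}=0$. The operators $T^*T$ and
$TT^*$ have the same non-zero eigenvalues, with the same multiplicities. So if
$\gamma_{k,p}^E>0$, the first $k+1$ eigenvectors of $TT^*$ span a subspace
$U_k\subset\End(\HH_p)$ of dimension $k+1$ such that
\begin{equation}\label{Uk}
\|T^*A\|_W^2\geq\gamma_{k,p}^E\,\|A\|^2\qquad\text{for all }A\in U_k\,.
\end{equation}

\begin{cor}\label{unifcor}
Assume \eqref{H1}. Then \eqref{unif} holds, with $C$ and $p_0$ independent of
$k$.
\end{cor}
\begin{proof}
By \eqref{H1}, we have $\|F\|^2=(1+O(\hbar))\|F\|_W^2$ uniformly in $F$. For
$F\in V_k$ we have $2\|\dbar F\|^2\leq\lambda_k^E\|F\|^2$, so that \eqref{A1}
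gives
\[
\la\BB_{E_p}F,F\ra_W=\|T(F)\|^2\geq
\Big(1-(1+C\hbar)\frac{\hbar\lambda_k^E}2\Big)\|F\|_W^2\,.
\]
As $\dim V_k=k+1$ and $\hbar/2=1/4\pi p$, the min-max principle gives the
lower bound.

For the upper bound, we may assume $\gamma_{k,p}^E>0$. As $\dim V_{k-1}=k$,
there is a non-zero $A\in U_k$ such that $F:=T^*A$ is $L_2$-orthogonal to
$V_{k-1}$. Then $2\|\dbar F\|^2\geq\lambda_k^E\|F\|^2$, and $F\neq0$ by
\eqref{Uk}. We conclude from \eqref{Uk} and \eqref{B1}, which give
\[
\frac1{\gamma_{k,p}^E}\geq\frac{\|A\|^2}{\|F\|_W^2}
\geq1+(1-C\hbar)\frac{\hbar\lambda_k^E}2\,.\qedhere
\]
\end{proof}

\begin{rmk}
In \cite{IP}, the Berezin transform is introduced on Hermitian sections and
then studied on all of $\cinf(X,\End(E))$, through the formula of
\cite[Prop.\,3.3]{IP}, which agrees with \eqref{symbol}. We work on $\End(E)$
throughout, since $\BB_{E_p}$ and $\Box$ need not preserve Hermitian sections.

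The estimate \eqref{first} also holds if both sequences of eigenvalues are
defined by restricting the quadratic forms to Hermitian sections. Indeed,
\eqref{A1} is unaffected. For Hermitian $A$, the symbol $F=T^*A$ is replaced
by its orthogonal projection $S$ on Hermitian sections for
$\mathrm{Re}\,\la\cdot,\cdot\ra_W$, which solves $S\rho+\rho S=2F\rho$. Then
$\|S\|_W\leq\|F\|_W$, and \eqref{H1} gives
$\|\dbar F\|^2\geq(1-C\hbar)\|\dbar S\|^2-C\hbar\|S\|^2$. So \eqref{B1} holds
for $S$ up to an error $C\hbar^2\|S\|^2$, and the same min-max argument
applies.
\end{rmk}

\subsection{Second order estimates and proof of Theorem \ref{main}}
\label{KEsec}

Let now $E=\C$, and assume \eqref{H2}. For $f\in\cinf(X,\C)$, write
$\DD f:=(f_{\bi\bj})$, with $|\DD f|^2=\sum_{i,j}|f_{\bi\bj}|^2$. Both
$f_{\bi\bj}$ and $e_{ij}$ are symmetric in $i,j$, as all curvatures are of
type $(1,1)$. Commuting derivatives once more and using \eqref{comm1}, we get
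\begin{equation}\label{comm2}
e_{ij\bl}=-\hbar^{-1}(\delta_{il}\,e_j+\delta_{jl}\,e_i)+R_{ij\bl}^m\,e_m\,,
\end{equation}
where $R$ is, up to sign, the curvature tensor of $g^{TX}$.

We gather the derivatives of $e$ in a column and those of $f$ in a row,
\[
\tilde e:=\Big(e,\ \hbar^{1/2}e_j,\ \frac{\hbar}{\sqrt2}\,e_{ij}\Big)^{t}\,,
\qquad
\tilde f:=\Big(f,\ \hbar^{1/2}f_\bj,\ \frac{\hbar}{\sqrt2}\,f_{\bi\bj}\Big)\,.
\]
At each point, $\tilde e$ maps $\HH_p$ to
$L^p\otimes(\C\oplus\C^n\oplus S^2\C^n)$, where $S^2\C^n$ is the space of
symmetric matrices with its Hilbert-Schmidt norm. The next Lemma says that the
components of $\tilde e$ are almost orthonormal.

\begin{lem}\label{gramlem}
Set $\Lambda:=\diag(\hbar^3,\hbar^2,\hbar)$ on $\C\oplus\C^n\oplus S^2\C^n$.
The Gram matrix $G:=\tilde e\,\tilde e^*$ satisfies
\[
\rho\,\Id-C\Lambda\leq G\leq\rho\,\Id+C\Lambda\,.
\]
\end{lem}
\begin{proof}
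By the Leibniz rule, \eqref{gram1}, \eqref{comm2} and \eqref{H2}, we have
\begin{align*}
e_je^*&=\rho_j=O(\hbar^2)\,,\qquad e_{ij}e^*=\rho_{ij}=O(\hbar^2)\,,\qquad
e_je_l^*=\hbar^{-1}\delta_{jl}\,\rho+O(\hbar^2)\,,\\
e_{ij}e_l^*&=\rho_{ij\bl}-e_{ij\bl}\,e^*=O(\hbar)
\quad\text{in }\CC^1\text{-norm}\,,\\
e_{ij}e_{lm}^*&=(e_{ij}e_l^*)_{\bar m}-e_{ij\bar m}\,e_l^*
=\hbar^{-2}(\delta_{im}\delta_{jl}+\delta_{jm}\delta_{il})\,\rho
+O(\hbar^{-1})\,.
\end{align*}
So for $0\leq\sigma,\tau\leq2$, the block of index $(\sigma,\tau)$ of the
Hermitian matrix $G-\rho\,\Id$ is $O(\hbar^{3-(\sigma+\tau)/2})$. This means
that $\Lambda^{-1/2}(G-\rho\,\Id)\Lambda^{-1/2}$ is bounded.
\end{proof}

We can now refine Proposition \ref{key1}. Write
$\|f\|_{H^3}^2:=\sum_{r=0}^3\|\nabla^rf\|^2$ and
\[
Q:=1+\hbar\,\dbar^*\dbar+\frac{\hbar^2}2\,\DD^*\DD\,.
\]

\begin{prop}\label{key2}
Assume \eqref{H2}. Uniformly in $f\in\cinf(X,\C)$, we have
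\begin{equation}\label{A2}
\|T(Qf)\|^2=\la Qf,f\ra+\int_X(\rho-1)|f|^2+O(\hbar^3)\,\|f\|_{H^3}^2\,.
\end{equation}
For all $A\in\End(\HH_p)$, the function $a:=eAe^*=\rho\,T^*A$ satisfies
\begin{equation}\label{B2}
\|A\|^2\geq(1-C\hbar^3)\|T^*A\|_W^2+\hbar(1-C\hbar^2)\|\dbar a\|^2
+\frac{\hbar^2}2(1-C\hbar)\|\DD a\|^2\,.
\end{equation}
\end{prop}
\begin{proof}
For \eqref{A2}, we apply \eqref{Hormu} to
\[
u:=\tilde f\,\tilde e
=fe+\hbar f_\bj\,e_j+\frac{\hbar^2}2f_{\bi\bj}\,e_{ij}\,.
\]
As $e^*e_j=(e^*e)_j$ and $e^*e_{ij}=(e^*e)_{ij}$, integration by parts gives
$\int_Xe^*u=T(Qf)$. When we differentiate $u$ using \eqref{comm1} and
\eqref{comm2}, the terms $f_\bl\,e$ and $\hbar f_{\bj\bl}\,e_j$ each appear
twice with opposite signs, leaving
\[
u_\bl=\frac{\hbar^2}2\big(f_{\bi\bj\bl}\,e_{ij}
+f_{\bi\bj}\,R_{ij\bl}^m\,e_m\big)\,.
\]
By Lemma \ref{gramlem}, $|e_{ij}|$ and $|e_m|$ are $O(\hbar^{-1})$, so that
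$\|\dbar u\|\leq C\hbar\|f\|_{H^3}$. Hence \eqref{Hormu} gives
$\|T(Qf)\|^2=\|u\|^2+O(\hbar^3)\|f\|_{H^3}^2$. Finally, Lemma \ref{gramlem}
and \eqref{H2} give
\[
|u|^2=\tilde fG\tilde f^*
=\rho|f|^2+\hbar|\dbar f|^2+\frac{\hbar^2}2|\DD f|^2
+O(\hbar^3)\big(|f|^2+|\dbar f|^2+|\DD f|^2\big)\,,
\]
and \eqref{A2} follows by integration.

For \eqref{B2}, note that $\tilde a=eA\,\tilde e^*$, since $eA$ is
holomorphic. By Lemma \ref{gramlem}, the matrix $G$ is invertible for large
$p$. Bessel's inequality for the orthogonal projector
$\tilde e^*G^{-1}\tilde e$ of $\HH_p$, followed by Lemma \ref{gramlem}, gives
\[
|eA|^2\geq\tilde a\,G^{-1}\tilde a^*
\geq\frac{|a|^2}{\rho+C\hbar^3}+\frac{\hbar\,|\dbar a|^2}{\rho+C\hbar^2}
+\frac{\hbar^2\,|\DD a|^2}{2(\rho+C\hbar)}\,.
\]
We integrate, and use \eqref{isom}, \eqref{H2} and
$\int_X|a|^2/\rho=\|T^*A\|_W^2$.
\end{proof}

The first two terms of $u$ are the Kostant-Souriau operator of $f$ applied to
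$e$, and the identity $\int_Xe^*u=T(Qf)$ extends Tuynman's formula
\cite{Tuy87} by one term. The operator $\DD^*\DD$ is the \emph{Lichnerowicz
operator}. When $\scal(\om)$ is constant, the classical formulas for this
operator and for the variation of scalar curvature \cite[\S\,4.1]{Sze14} read,
in our conventions,
\begin{equation}\label{Lich}
\DD^*\DD f=\tfrac14\Delta^2f+\Ric_{l\bj}f_{j\bl}=\pi Df\,.
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
The estimate \eqref{first} follows from Corollary \ref{unifcor}. Under the
assumptions of \eqref{second}, the scalar curvature is constant, so that
\eqref{H2} holds. As $\Ric_{l\bj}=c\,\delta_{lj}$ and $f_{j\bj}=-\Delta f/2$,
formula \eqref{Lich} shows that
\[
Q=\theta(\Delta)\,,\qquad\text{where}\quad
\theta(t):=1+\frac\hbar2\,t+\frac{\hbar^2}8\,t(t-2c)\,.
\]
For large $p$, the polynomial $\theta$ is increasing on $[0,+\infty)$. Fix
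$k$, on which constants may now depend. Since
\[
\theta(\lambda_k)^{-1}=1-\frac\hbar2\lambda_k
+\frac{\hbar^2}8(\lambda_k^2+2c\lambda_k)+O(\hbar^3)\,,
\]
we have to show that $\gamma_{k,p}=\theta(\lambda_k)^{-1}+O(\hbar^3)$.

For the lower bound, take $g\in V_k$ and set $f:=Q^{-1}g\in V_k$. Then
$\|f-g\|\leq C\hbar\|g\|$ and $\|f\|_{H^3}\leq C\|g\|$, and \eqref{H2} gives
$\int_X(\rho-1)(|g|^2-|f|^2)=O(\hbar^3)\|g\|^2$. So by \eqref{A2},
\[
\|g\|_W^2-\|T(g)\|^2=\|g\|^2-\la g,Q^{-1}g\ra+O(\hbar^3)\|g\|^2
\leq\big(1-\theta(\lambda_k)^{-1}+C\hbar^3\big)\|g\|^2\,.
\]
The last bracket is $O(\hbar)$, so that by \eqref{H2} we may replace $\|g\|^2$
by $\|g\|_W^2$ on the right, after enlarging $C$. The min-max principle then
gives $\gamma_{k,p}\geq\theta(\lambda_k)^{-1}-C\hbar^3$. In particular
$\gamma_{k,p}>0$.

For the upper bound, take a non-zero $A\in U_k$ such that $a=eAe^*$ is
$L_2$-orthogonal to $V_{k-1}$. The last two terms of \eqref{B2} add up to
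$\la\eta(\Delta)a,a\ra$, where
\[
\eta(t):=\frac\hbar2(1-C\hbar^2)\,t+\frac{\hbar^2}8(1-C\hbar)\,t(t-2c)
\]
is also increasing on $[0,+\infty)$ for large $p$. Their sum is thus at least
$\eta(\lambda_k)\|a\|^2$. Now
$\eta(\lambda_k)=\theta(\lambda_k)-1+O(\hbar^3)=O(\hbar)$, while
$\|a\|^2=(1+O(\hbar^2))\|T^*A\|_W^2$. Hence \eqref{Uk} and \eqref{B2} give
\[
\frac1{\gamma_{k,p}}\geq\frac{\|A\|^2}{\|T^*A\|_W^2}
\geq\theta(\lambda_k)-C\hbar^3\,,
\]
which establishes \eqref{second}.\qed

\begin{rmk}\label{unifrmk}
Besides $n$ and $\rk(E)$, the constants of Proposition \ref{key1}, Corollary
\ref{unifcor} and Proposition \ref{key2} only involve the constants in
\eqref{H1} or \eqref{H2}, and bounds for $R^E$, $R$ and $\nabla R$. These
results therefore remain valid when $\om$ and $h^E$ depend on $p$ and converge
smoothly to a K\"ahler form and a Hermitian metric, provided that \eqref{H1},
respectively \eqref{H2}, holds for some choice of $\kappa_p$.
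\end{rmk}

\section{Donaldson's iterations}\label{balsec}

We now apply the estimates of Section \ref{specsec} to balanced metrics. Their
Rawnsley section is constant, so that Theorem \ref{diag} is not needed in this
step. We start from the following known results.

\begin{theorem}\label{known}
In both cases of Theorem \ref{rate} and for all large $p$, there is a balanced
product $q_p$, unique up to a constant factor, and every orbit of $\TT$
converges to a balanced product. Furthermore, as $p\to+\infty$:

1) {\rm\cite{Wan05,Sey09}} In the first case, the metrics
$\FS(q_p)\otimes(h^L)^{-p}$ on $E$, multiplied by suitable constants, converge
smoothly to a metric conformal to the Hermite-Einstein metric.

2) {\rm\cite{Don01,Don05,San06}} In the second case, the K\"ahler forms
$\om_p$ of the metrics $\FS(q_p)^{1/p}$ on $L$ converge smoothly to $\om$.
\end{theorem}

\subsection{Linearization at a balanced product}

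Let $q_p$ be balanced. We use the setting of Section \ref{BTsec} with the
metric $h:=\FS(q_p)$ on $E_p$, with the K\"ahler form $\om$ in the first case
and $\om_p$ in the second, and with
$\kappa_p=\dim\HH_p/(\Vol(X,\nu)\rk(E))$. The equation $\TT(q_p)=q_p$ then
says that the $L_2$-product of $\HH_p$ is $q_p$.

We parametrize $\Prod(\HH_p)$ by $q_A:=q_p(\exp(A)\,\cdot,\cdot)$ for
$A\in\Herm(\HH_p)$, so that $\dist(q_A,q_p)=\|A\|$, and write
$\TT(q_A)=q_{\Phi(A)}$. The map $\Phi$ is smooth and $\Phi(0)=0$. Its
differential is known \cite{Don09,IP}, and we include the short computation.

\begin{lem}\label{lin}
We have $\rho=\Id_E$, and the differential of $\Phi$ at $0$ is $M:=TKT^*$,
where $K:=1$ in the first case and $K:=1+\hbar\,\dbar^*\dbar$ in the second.
\end{lem}
\begin{proof}
The adjoint of $e$ with respect to $q_A$ and $h$ is $\exp(-A)e^*$, so that the
quotient metric is
\[
\FS(q_A)=h\big((e\exp(-A)e^*)^{-1}\,\cdot,\cdot\big)\,.
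\]
Taking $A=0$ gives $\rho=\Id_E$. The derivative at $0$ in the direction $A$ is
then $h(F\cdot,\cdot)$, with $F=eAe^*=T^*A$. For a fixed measure, the
resulting variation of the $L_2$-product is $q_p(T(F)\cdot,\cdot)$. In the
second case, $\om_p$ also varies by $\hbar\sqrt{-1}\,\dbar\partial F$. The
total volume is unchanged, and the logarithmic derivative of the volume form
is $-\hbar F_{j\bj}=\hbar\,\dbar^*\dbar F$, which replaces $T(F)$ by $T(KF)$.
\end{proof}

The operator $M$ is non-negative and self-adjoint on $\End(\HH_p)$, commutes
with $A\mapsto A^*$ and fixes $\Id$. We define $\beta_p$ as its largest
eigenvalue on trace-free endomorphisms. Rescaling $q_p$ does not change
$\beta_p$. The next Lemma is a standard argument near a line of fixed points,
see \cite{Sey26a} for a more general result.

\begin{lem}\label{dyn}
If $0<\beta_p<1$ and $\TT^r(q)\to q_p$ as $r\to+\infty$, then \eqref{expcv}
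holds.
\end{lem}
\begin{proof}
Here constants depend on $p$ and $q$. Write $\TT^r(q)=q_{B_r+t_r\Id}$ with
$\Tr B_r=0$, so that $B_r\to0$ and $t_r\to0$. As $\TT$ commutes with
rescaling, we have $\Phi(B+t\,\Id)=\Phi(B)+t\,\Id$. Taylor's formula
$\Phi(B)=MB+O(\|B\|^2)$ then gives
\[
\|B_{r+1}\|\leq\beta_p\|B_r\|\,(1+C\|B_r\|)\,,\qquad
|t_{r+1}-t_r|\leq C\|B_r\|^2\,.
\]
As $B_r\to0$, the first inequality shows that $\|B_r\|$ decays geometrically.
Thus $\prod_r(1+C\|B_r\|)$ converges, and the same inequality gives
$\|B_r\|\leq C\beta_p^r$. Summing the second one from $r$ to infinity gives
$|t_r|\leq C\beta_p^{2r}$.
\end{proof}

\subsection{Spectral gap and proof of Theorem \ref{rate}}

Since $\rho=\Id_E$, Theorem \ref{known} and Remark \ref{unifrmk} allow us to
use Corollary \ref{unifcor} and Proposition \ref{key2} along the sequence of
balanced metrics.

\medskip\noindent{\bf Proof of Theorem \ref{rate}.}
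By Theorem \ref{known} and Lemma \ref{dyn}, it suffices to prove the two
asymptotic formulas for $\beta_p$, as they imply $0<\beta_p<1$ for large $p$.

In the first case $M=TT^*$, so that $\beta_p=\gamma_{1,p}^E$. By Corollary
\ref{unifcor}, it satisfies \eqref{unif}, with $\lambda_1^E$ computed for the
balanced metric. The operator $\dbar$ does not depend on the metric, and a
conformal change of $h^E$ does not affect the metric of $\End(E)$. By Theorem
\ref{known} and the min-max principle, this eigenvalue thus converges to the
one of the Hermite-Einstein metric. The limit is positive, since holomorphic
endomorphisms of a stable bundle are scalar. This proves Part 1.

In the second case, consider first the limit metric $\om$. If $\DD f=0$, the
$(1,0)$-gradient of $f$ is a holomorphic vector field which lifts to $L$, so
that $f$ is constant. By \eqref{Lich} and ellipticity, we then have
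\[
\pi\mu_1\min_{t\in\C}\|f-t\|^2\leq\|\DD f\|^2\qquad\text{and}\qquad
\|\dbar f\|\leq C\|\DD f\|
\]
for all $f\in\cinf(X,\C)$. Passing from $\om$ to $\om_p$ multiplies the norms
by $1+o(1)$, and changes $\DD f$ by the contraction of $\dbar f$ with a tensor
tending uniformly to $0$. Hence for the metric $\om_p$, uniformly over all $f$
with $\int_Xf=0$,
\begin{equation}\label{poinc}
(\pi\mu_1-o(1))\,\la Kf,f\ra\leq\|\DD f\|^2\qquad\text{and}\qquad
\|f\|+\|\dbar f\|\leq C\|\DD f\|\,,
\end{equation}
where we used $\la Kf,f\ra=\|f\|^2+\hbar\|\dbar f\|^2$.

Let $A$ be trace-free. Then $a=T^*A$ satisfies $\int_Xa=\Tr A=0$ and
$\la Ka,a\ra=\la MA,A\ra$. Using \eqref{poinc} to absorb the error terms of
\eqref{B2}, we get
\[
\|A\|^2\geq\la Ka,a\ra+\frac{\hbar^2}2(1-C\hbar)\|\DD a\|^2
\geq\Big(1+\frac{\hbar^2}2\big(\pi\mu_1-o(1)\big)\Big)\la MA,A\ra\,.
\]
This shows that $\beta_p\leq1-\pi\mu_1\hbar^2/2+o(\hbar^2)$.

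Conversely, fix an eigenfunction of $D$ for $\mu_1$, subtract its mean value
for $\om_p$, and rescale it to get $f$ with $\|f\|=1$. Then
$\|\DD f\|^2\to\pi\mu_1$ and $\la Kf,f\ra\to1$, while $\|f\|_{H^3}$ and
$\|\DD^*\DD f\|$ stay bounded. The function
$g:=Qf=Kf+\frac{\hbar^2}2\DD^*\DD f$ has mean zero, so that $A:=T(g)$ is
trace-free. By the Cauchy-Schwarz inequality,
\[
\|A\|^4=|\la g,T^*A\ra|^2\leq\la K^{-1}g,g\ra\,\la MA,A\ra
\leq\beta_p\,\la K^{-1}g,g\ra\,\|A\|^2\,.
\]
We compute $\|A\|^2$ by \eqref{A2}, and expand $\la K^{-1}g,g\ra$ using
$0\leq K^{-1}\leq1$. This gives
\[
\beta_p\geq\frac{\|A\|^2}{\la K^{-1}g,g\ra}
=\frac{\la Kf,f\ra+\frac{\hbar^2}2\|\DD f\|^2+O(\hbar^3)}
{\la Kf,f\ra+\hbar^2\|\DD f\|^2+O(\hbar^4)}
=1-\frac{\pi\mu_1\hbar^2}2+o(\hbar^2)\,.
\]
As $\pi\hbar^2/2=1/8\pi p^2$, this proves Part 2.\qed

\section{Physical interpretation and an example}\label{physsec}

Take $E=\C$ and a quantum observable $A\in\Herm(\HH_p)$. Then $T^*A(x)$ is the
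expectation of $A$ in the coherent state at $x$, and
$|N|^2/\rho=T^*(A^2)-(T^*A)^2$ is its variance. The pointwise inequality
\eqref{point} becomes
\[
T^*(A^2)-(T^*A)^2\geq\hbar(1-C\hbar)\,|\dbar\,T^*A|^2\,.
\]
This is an uncertainty principle: an observable whose expectation varies
quickly over phase space has a large variance. By \eqref{pyth}, an eigenvector
of $TT^*$ with eigenvalue close to $1$ has a small total variance. Its symbol
must therefore vary slowly, which explains why the top of the spectrum of the
Berezin transform only sees the bottom of the spectrum of the Laplacian.

\begin{ex}
Let $X=\C\mathbb P^1$ with the round metric of area $1$, and let
$L=\mathcal O(1)$. Then $\rho$ is constant by symmetry, so that the proof of
\eqref{B1} gives $C=0$. As $K_X^*=L^2$, H\"ormander's inequality holds with
the constant $1/(2\pi(p+2))$. The proof of Corollary \ref{unifcor} then gives,
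for all $p\geq1$ and $k\in\N$,
\[
1-\frac{\lambda_k}{4\pi(p+2)}\leq\gamma_{k,p}
\leq\Big(1+\frac{\lambda_k}{4\pi p}\Big)^{-1}\,.
\]
For $\lambda_1=8\pi$ the two bounds coincide, and we recover the known value
$\gamma_{1,p}=p/(p+2)$, see \cite{Don09,IKPS}. Its expansion
$1-2/p+4/p^2+O(p^{-3})$ agrees with \eqref{second} for $c=4\pi$.
\end{ex}

\end{document}
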